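\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}

\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sC{{\mathscr C}}
\def\bR{{\mathbb{R}}}
\def\bE{{\mathbb{E}}}
\def\fR{{\mathfrak{R}}}
\def\fm{{\mathfrak{m}}}
\def\tp{{\mathtt{p}}}
\def\re{{\mathrm{e}}}
\def\bo{{\mathbf{0}}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the heat kernel estimates for distorted Brownian
motions on space with varying dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Heat kernels of distorted Brownian motions with varying dimension}
\institute{}
\maketitle

\begin{abstract}
A half line attached to $\bR^3$ at the origin carries a family of symmetric
diffusions, the distorted Brownian motions with varying dimension. Li and Lou
proved that their transition densities are jointly continuous and satisfy
two-sided short-time estimates. We give a short proof of this theorem. An exact
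formula expresses the density through one heat kernel on the line, and that
kernel is controlled by the one-dimensional Sobolev inequality. The hypothesis
on the weight of the half line is relaxed to a condition which is also
necessary.
\end{abstract}

\section{Introduction}

A \emph{distorted Brownian motion} (dBM) is the diffusion obtained by closing
the energy $\frac12\int|\nabla f|^2\phi^2dx$, $f\in C_c^\infty$, in
$L^2(\phi^2dx)$; see \cite{AHS}. In dimension three, the choice
\[
  \phi(x)=\psi(x):=\frac{\re^{-\gamma|x|}}{2\pi|x|}
\]
produces a process that visits the origin \cite{FL}. Li and Lou \cite{LL}
attached a half line with weight $\rho$ at that point, and called the resulting
diffusion $M$ a \emph{distorted Brownian motion with varying dimension} (dBMVD).
Their main theorem says that the transition density $p(t,x,y)$ of $M$ is jointly
continuous and obeys two-sided estimates of Gaussian type on bounded time
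intervals.

Their proof follows the method of Chen and Lou \cite{CL}, which is also used for
short times in \cite{Ooi}. The signed radial process $Y$ of $M$ is shown to
solve a stochastic differential equation with a local time term. Its density
$p^Y$ is expanded in a series around that of a skew Brownian motion, and the
terms are estimated and shown to be continuous one by one. The bounds are then
carried back to $M$ by first passage decompositions. The existence of $p$ is
proved separately by potential theory.

We keep the signed radial coordinate and replace the rest by two arguments.
First, functions of finite energy on the line are H\"older continuous. Together
with the spectral theorem, this gives the existence and continuity of $p^Y$ and
leads quickly to both Gaussian bounds. The weight is never differentiated, so
its jump at the origin needs no attention. Second, for $x,y$ in the
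three-dimensional component,
\begin{equation}\label{eq:intro}
  p(t,x,y)=q(t,x,y)+p^Y(t,0,|x|+|y|),
\end{equation}
where $q$ is the explicit density of the process killed at the origin. The
existence, continuity and estimates of $p$ can then be read off from those of
$p^Y$. The outcome, Theorem~\ref{thm:main}, contains the theorem of \cite{LL}.
We quote only textbook facts about Dirichlet forms and semigroups.

The ingredients have a history. The one-dimensional estimate is not new as a
statement: it belongs to the theory of Aronson \cite{A} and Sturm \cite{St}, and
\cite{H} treats metric graphs. We prove it directly. The exponential weight in
its proof is due to Gaffney and Davies \cite{G,D}. The use of an energy bound on
oscillations in place of a Harnack inequality goes back to \cite{C,BCK}, and the
chain argument is classical \cite{FS}. The computation of $q$ is the ground
state transform, used for the same purpose in \cite{LL}. Formula
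\eqref{eq:intro} comes from a rank one resolvent identity of Krein's type,
familiar from one-point extensions \cite[\S7.5]{CF}. The dependence on $|x|+|y|$
also appears in the heat kernel of a point interaction \cite{ABD}. When
$\gamma>0$ and $Y$ is symmetric about $0$, Lou \cite{Lou} computed $p$
explicitly.

In \S\ref{sec:model} we define $M$ and compute $q$. The kernel $p^Y$ is
constructed and estimated in \S\ref{sec:radial}. The main theorem is stated and
proved in \S\ref{sec:main}.

As for notation, $(\cdot,\cdot)_\mu$ is the inner product of $L^2(\mu)$. For a
form $\sE$ on $L^2(\mu)$ and $\lambda>0$ we put
$\sE_\lambda:=\sE+\lambda(\cdot,\cdot)_\mu$. The domain of a closed form carries
the $\sE_1$-norm.

\section{Distorted Brownian motion on space with varying dimension}
\label{sec:model}

Let $E=\fR_+\cup\fR^3$, where $\fR_+$ and $\fR^3$ are copies of
$\bR_+=[0,\infty)$ and $\bR^3$ sharing only the origin $\bo$. Write $|x-y|$ for
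the length metric, so that $|x-y|=|x|+|y|$ for points in different components.
Put $D:=\fR^3\setminus\{\bo\}$.

\subsection{Definition}

Fix $\gamma\in\bR$, $\tp>0$ and a Borel function $\rho:\bR_+\to(0,\infty)$. We
assume throughout that
\begin{equation}\label{eq:H}
  \sup\{\rho(r)/\rho(s):\ r,s\ge0,\ |r-s|\le1\}<\infty. \tag{H}
\end{equation}

\begin{remark}\label{rem:H}
In \cite{LL}, $\rho$ is positive and absolutely continuous, the quantity
$B:=\sup_{r\ge0}\int_r^{r+1}|\rho'/\rho|^2ds$ is finite, and a non-explosion
condition is imposed. By the Cauchy--Schwarz inequality,
$|\log\rho(r)-\log\rho(s)|\le\sqrt B$ for $|r-s|\le1$. So these assumptions
imply \eqref{eq:H}.
\end{remark}

Let $\fm$ equal $\tp\rho(|x|)dx$ on $\fR_+$ and $\psi(x)^2dx$ on $\fR^3$. Let
$\sC$ be the space of compactly supported Lipschitz functions on $E$, and set
\[
  \sE(f,g):=\frac12\int_E\nabla f\cdot\nabla g\,d\fm,\qquad f,g\in\sC.
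\]
This form is closable in $L^2(\fm)$, because the density of $\fm$ is locally
bounded below. Its closure $(\sE,\sF)$ is a strongly local regular Dirichlet
form. The dBMVD $M$ is the associated diffusion. Its $L^2$-semigroup and
resolvent are denoted by $P_t$ and $G_\lambda$.

In \cite{LL} the dBMVD is described as the irreducible $\fm$-symmetric
diffusion, not killed at $\bo$, whose parts on $\fR_+\setminus\{\bo\}$ and $D$
are those of the two dBMs. That description determines the law
\cite[Theorem~7.5.4]{CF}, and our $M$ fits it. Indeed, the form of the part of
$M$ on an open set is the closure of $\sE$ on the functions in $\sC$ supported
in that set \cite[Theorem~4.4.3]{FOT}. Strong locality excludes killing at
$\bo$, and irreducibility will follow from the lower bounds for $p$.

\subsection{The process killed at the origin}

Let $\sF^D$ be the closure in $\sF$ of the functions in $\sC$ supported in $D$.
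Let $Q_t$ be the semigroup of $(\sE,\sF^D)$ on $L^2(D,\fm)$, that is, of $M$
killed on leaving $D$.

\begin{lemma}\label{lem:q}
The kernel of $Q_t$ with respect to $\fm$ is
\begin{equation}\label{eq:q}
  q(t,x,y):=\sqrt{\frac{2\pi}{t^3}}\,|x||y|\,
  \re^{-\frac{\gamma^2}{2}t+\gamma(|x|+|y|)-\frac{|x-y|^2}{2t}},
  \qquad x,y\in\fR^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\sC$ be supported in $D$. We have
$|\nabla(\psi f)|^2=\psi^2|\nabla f|^2+\nabla\psi\cdot\nabla(\psi f^2)$, and
$\Delta\psi=\gamma^2\psi$ on $D$. Integration by parts gives
\[
  \sE(f,f)=\frac12\int|\nabla(\psi f)|^2dx+\frac{\gamma^2}{2}\int(\psi f)^2dx.
\]
The products $\psi f$ include $C_c^\infty(\bR^3\setminus\{0\})$, which is dense
in $H^1(\bR^3)$. So the unitary map $f\mapsto\psi f$ carries $Q_t$ to
$\re^{-\gamma^2t/2}\re^{t\Delta/2}$. Dividing the Gaussian kernel of the latter
by $\psi(x)\psi(y)$ gives \eqref{eq:q}. \qed
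\end{proof}

\section{Signed radial process of dBMVD}\label{sec:radial}

Put $u(x):=|x|$ on $\fR^3$ and $u(x):=-|x|$ on $\fR_+$. The image of $\fm$ under
$u$ is $\ell(dr)=w(r)dr$, where
\[
  w(r)=\tp\rho(-r)\quad(r\le0),\qquad w(r)=\re^{-2\gamma r}/\pi\quad(r>0).
\]
Let $(\sE^Y,\sF^Y)$ be the closure in $L^2(\ell)$ of
$\frac12\int f'g'\,d\ell$ on the compactly supported Lipschitz functions. Its
semigroup and resolvent are $P^Y_t$ and $G^Y_\lambda$. Elements of $\sF^Y$ are
locally absolutely continuous, and we always take their continuous versions.

For $\varphi\in\sC$, let $\bar\varphi(r)$ be the mean of $\varphi$ over
$u^{-1}(r)$, which is a sphere or a point. Then $\bar\varphi$ is Lipschitz with
compact support. The next lemma says that $P^Y_t$ is the semigroup of $Y=u(M)$.

\begin{lemma}\label{lem:radial}
The map $g\mapsto g\circ u$ is an isometry from $(\sF^Y,\sE^Y_\lambda)$ into
$(\sF,\sE_\lambda)$, and
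\begin{equation}\label{eq:pair}
  \sE_\lambda(g\circ u,\varphi)=\sE^Y_\lambda(g,\bar\varphi),
  \qquad g\in\sF^Y,\ \varphi\in\sC.
\end{equation}
Moreover, $P_t(f\circ u)=(P^Y_tf)\circ u$ for $f\in L^2(\ell)$.
\end{lemma}

\begin{proof}
The first two claims follow from polar coordinates when $g$ is Lipschitz with
compact support, and by closure in general. Taking $g=G^Y_\lambda f$ gives
$\sE_\lambda(g\circ u,\varphi)=(f,\bar\varphi)_\ell=(f\circ u,\varphi)_\fm$.
Hence $G_\lambda(f\circ u)=(G^Y_\lambda f)\circ u$ for all $\lambda>0$, and the
last claim follows. \qed
\end{proof}

\begin{proposition}\label{prop:line}
The semigroup $P^Y_t$ has a symmetric kernel $p^Y$ with respect to $\ell$ which
is jointly continuous on $(0,\infty)\times\bR\times\bR$. For each $T>0$ there
are $c_1,\dots,c_4>0$ such that, for $0<t\le T$ and $r,s\in\bR$,
\begin{equation}\label{eq:line}
  \frac{c_1}{\sqrt t}\,\re^{-c_2(r-s)^2/t}\le p^Y(t,r,s)\,w(s)
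  \le\frac{c_3}{\sqrt t}\,\re^{-c_4(r-s)^2/t}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\ell)$. Fix $T$. By \eqref{eq:H} there is
$K\ge1$ such that $w(r)\le Kw(s)$ whenever $|r-s|\le\sqrt T$. Let $f\in\sF^Y$,
and let $I\ni r,s$ be an interval of length $\delta\le\sqrt T$. The
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:osc}
  \sqrt{w(r)}\,|f(r)-f(s)|\le\sqrt{K\delta}\,\|f'\|.
\end{equation}
Averaging over $s\in I$ yields the Sobolev inequality
\begin{equation}\label{eq:sob}
  \sqrt{w(r)}\,|f(r)|\le\sqrt{K/\delta}\,\|1_If\|+\sqrt{K\delta}\,\|f'\|.
\end{equation}
The spectral theorem gives
\begin{equation}\label{eq:spec}
  \|(P^Y_tf)'\|\le\frac{\|f\|}{\sqrt t},\qquad
  \|f-P^Y_tf\|\le\sqrt t\,\|f'\|,\qquad
  \|(f-P^Y_tf)'\|\le\|f'\|,
\end{equation}
the first inequality holding for all $f\in L^2(\ell)$.

\smallskip\noindent\emph{Step 1: the kernel.}
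Let $t\le T$. Apply \eqref{eq:sob} with $\delta=\sqrt t$, and also
\eqref{eq:osc}, to $P^Y_tf$. By the Riesz theorem,
$P^Y_tf(r)=(k_{t,r},f)_\ell$ for some $k_{t,r}\in L^2(\ell)$, and for
$|r-s|\le\sqrt T$,
\begin{equation}\label{eq:k}
  w(r)\|k_{t,r}\|^2\le\frac{4K}{\sqrt t},\qquad
  w(r)\|k_{t,r}-k_{t,s}\|^2\le\frac{K|r-s|}{t}.
\end{equation}
Since $T$ is arbitrary, $k_{t,r}$ is defined for all $t>0$. It is nonnegative,
as $P^Y_t$ preserves positivity, and $k_{t+\tau,r}=P^Y_\tau k_{t,r}$. This
identity and \eqref{eq:k} make $(t,r)\mapsto k_{t,r}$ continuous in $L^2(\ell)$.
Therefore
\[
  p^Y(t,r,s):=(k_{t/2,r},k_{t/2,s})_\ell=k_{t,r}(s)
\]
is a symmetric, jointly continuous kernel for $P^Y_t$. It satisfies the
Chapman--Kolmogorov equation at every point.

\smallskip\noindent\emph{Step 2: the upper bound.}
Let $t\le T$ and $d\ge0$, and let $f\in L^2(\ell)$ vanish outside
$[r+d,\infty)$. Put $\theta(z):=\frac dt\min\{(r+d-z)^+,d\}$ and
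$v:=P^Y_\tau f$. Then
\[
  \frac{\partial}{\partial\tau}\|\re^\theta v\|^2
  =-2\sE^Y(v,\re^{2\theta}v)
  =-\int\re^{2\theta}\big((v')^2+2\theta'vv'\big)\,d\ell
  \le\frac{d^2}{t^2}\|\re^\theta v\|^2.
\]
Hence $\|\re^\theta P^Y_tf\|\le\re^{d^2/2t}\|f\|$. As $\theta=d^2/t$ on
$(-\infty,r]$, we get $\|1_{(-\infty,r]}P^Y_tf\|\le\re^{-d^2/2t}\|f\|$. Now
apply \eqref{eq:sob} to $P^Y_tf$ with $I=[r-\delta,r]$ and
$\delta=\sqrt t\,\re^{-d^2/2t}$. By \eqref{eq:spec}, each of the two terms is at
most $\sqrt K\,t^{-1/4}\re^{-d^2/4t}\|f\|$. By duality,
\[
  \sqrt{w(r)}\,\|1_{[r+d,\infty)}k_{t,r}\|\le2\sqrt K\,t^{-1/4}\re^{-d^2/4t}.
\]
The same argument applies to $(-\infty,r-d]$. Split the integral
$(k_{t,r},k_{t,s})_\ell$ at the midpoint of $r$ and $s$. On each half use this
bound for one factor and \eqref{eq:k} for the other:
\[
  p^Y(2t,r,s)\le\frac{8K}{\sqrt{t\,w(r)w(s)}}\,\re^{-(r-s)^2/16t}.
\]
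Finally, $\sqrt{w(s)/w(r)}\le K^{1+|r-s|/\sqrt t}\le c\,\re^{(r-s)^2/32t}$ with
$c$ depending only on $K$. This proves the upper bound.

\smallskip\noindent\emph{Step 3: the lower bound near the diagonal.}
Suppose $L:=32K^2\sqrt t\le\sqrt T$, and let $f(z):=(1-|z-r|/L)^+$. Then
$\|f\|^2\le2KLw(r)$ and $\|f'\|^2\le2Kw(r)/L$. Apply \eqref{eq:sob} to
$f-P^Y_tf$ with $\delta=\sqrt t$, and use \eqref{eq:spec}:
\[
  |1-P^Y_tf(r)|\le2\sqrt{K/w(r)}\;t^{1/4}\|f'\|\le\tfrac12.
\]
So $\|k_{t,r}\|\,\|f\|\ge\frac12$, whence
$w(r)\|k_{t,r}\|^2\ge(256K^3\sqrt t)^{-1}$. If $|r-s|\le\sqrt t/(1024K^4)$, then
\eqref{eq:k} gives $\|k_{t,r}-k_{t,s}\|\le\frac12\|k_{t,r}\|$, and therefore
$p^Y(2t,r,s)\ge\frac12\|k_{t,r}\|^2$. Exchanging $r$ and $s$, and putting
$\eps:=2^{-12}K^{-4}$, we obtain
\begin{equation}\label{eq:near}
  p^Y(\tau,r,s)\,w(s)\ge\eps/\sqrt\tau\qquad
  \text{if }\tau\le\eps T\text{ and }|r-s|\le2\eps\sqrt\tau.
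\end{equation}

\smallskip\noindent\emph{Step 4: the lower bound in general.}
Given $t\le T$ and $r,s\in\bR$, put
$n:=\lceil\eps^{-2}(1+(r-s)^2/t)\rceil$ and $\tau:=t/n$. Then $\tau\le\eps T$
and $|r-s|/n\le\eps\sqrt\tau$. Write $p^Y(t,r,s)$ by the Chapman--Kolmogorov
equation with $n$ steps of duration $\tau$. Restrict the $j$th intermediate
point to the interval of length $\eps\sqrt\tau$ centred at $r+j(s-r)/n$. Then
\eqref{eq:near} applies to every step, so
\[
  p^Y(t,r,s)\,w(s)\ge(\eps/\sqrt\tau)^n(\eps\sqrt\tau)^{n-1}\ge\eps^{2n}/\sqrt t.
\]
Since $n\le2\eps^{-2}(1+(r-s)^2/t)$, this is the lower bound. \qed
\end{proof}

\section{Short-time heat kernel estimate for dBMVDs}\label{sec:main}

A Dirichlet form determines its process only up to an exceptional set of
starting points. In the theorem, $M$ is any version that has a transition
density from every point. The existence of such a version is part of the
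assertion.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}, which holds under the hypotheses of \cite{LL}. Then $M$ has
a transition density $p(t,x,y)$ with respect to $\fm$ which is jointly
continuous on $(0,\infty)\times E\times E$. For each $T>0$ there are
$C_1,\dots,C_4>0$, depending on $\rho,\gamma,\tp,T$, such that the following
hold for $0<t\le T$.
\begin{description}
\item{\rm(i)} If $x,y\in\fR_+$, then
\[
  \frac{C_1}{\sqrt t\,\rho(|y|)}\re^{-\frac{C_2|x-y|^2}{t}}\le p(t,x,y)\le
  \frac{C_3}{\sqrt t\,\rho(|y|)}\re^{-\frac{C_4|x-y|^2}{t}}.
\]
\item{\rm(ii)} If $x\in\fR_+$ and $y\in\fR^3$, then
\[
  \frac{C_1}{\sqrt t}\re^{2\gamma|y|-\frac{C_2|x-y|^2}{t}}\le p(t,x,y)\le
  \frac{C_3}{\sqrt t}\re^{2\gamma|y|-\frac{C_4|x-y|^2}{t}}.
\]
\item{\rm(iii)} If $x,y\in\fR^3$, then
\[
  \frac{C_1}{\sqrt t}\re^{2\gamma|y|-\frac{C_2(|x|+|y|)^2}{t}}
  \le p(t,x,y)-q(t,x,y)\le
  \frac{C_3}{\sqrt t}\re^{2\gamma|y|-\frac{C_4(|x|+|y|)^2}{t}}.
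\]
Here $q$, given by \eqref{eq:q}, is the transition density of $M$ killed on
leaving $D$.
\end{description}
\end{theorem}

\begin{remark}
Condition \eqref{eq:H} cannot be weakened. Since $p$ is symmetric, (i) at $t=T$
implies $\rho(|x|)/\rho(|y|)\le(C_3/C_1)\re^{C_2/T}$ for $|x-y|\le1$.
\end{remark}

The proof rests on the following formula, which is valid for all $t>0$.

\begin{lemma}\label{lem:formula}
The function
\begin{equation}\label{eq:formula}
  p(t,x,y):=
  \begin{cases}
    p^Y(t,u(x),u(y)), & x\in\fR_+\text{ or }y\in\fR_+,\\
    q(t,x,y)+p^Y(t,0,|x|+|y|), & x,y\in\fR^3,
  \end{cases}
\end{equation}
is jointly continuous and is the kernel of $P_t$ with respect to $\fm$.
\end{lemma}

\begin{proof}
The two expressions are continuous on closed sets. Where both apply, one of
$x,y$ is $\bo$, so $q=0$ and they agree. Thus $p$ is well defined and
continuous. It remains to show that
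\begin{equation}\label{eq:goal}
  (P_tf_1,f_2)_\fm=\iint p(t,x,y)f_1(x)f_2(y)\,\fm(dx)\fm(dy)
\end{equation}
for nonnegative $f_1,f_2\in\sC$, each supported in $\fR_+\setminus\{\bo\}$ or in
$D$. A function supported in the half line is a function of $u$. So if $f_1$ or
$f_2$ is of that kind, \eqref{eq:goal} follows from Lemma~\ref{lem:radial} and
symmetry. Suppose now that both are supported in $D$, and fix $\lambda>0$.

By \eqref{eq:sob}, evaluation at $0$ is bounded on $\sF^Y$. Let $g\in\sF^Y$
represent it, so that $\sE^Y_\lambda(g,f)=f(0)$ for $f\in\sF^Y$. In particular
$g(0)=\sE^Y_\lambda(g,g)>0$. For $f\in\sF^Y$ we have
$(g,f)_\ell=G^Y_\lambda f(0)=\int_0^\infty\re^{-\lambda t}P^Y_tf(0)\,dt$, whence
\begin{equation}\label{eq:laplace}
  g(s)=\int_0^\infty\re^{-\lambda t}p^Y(t,0,s)\,dt\qquad\text{for a.e. }s.
\end{equation}
Testing against $C_c^\infty(0,\infty)$ shows that $g''-2\gamma g'=2\lambda g$ on
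$(0,\infty)$. Since $g\in L^2(\ell)$, this forces
$g(s)=g(0)\re^{(\gamma-\sqrt{\gamma^2+2\lambda})s}$ for $s\ge0$. Consequently
\begin{equation}\label{eq:mult}
  g(r)g(s)=g(0)\,g(r+s),\qquad r,s\ge0.
\end{equation}

Put $h:=g\circ u$. By Lemma~\ref{lem:radial}, $\sE_\lambda(h,h)=g(0)$ and
$\sE_\lambda(h,\varphi)=\varphi(\bo)$ for $\varphi\in\sC$. In particular $h$ is
$\sE_\lambda$-orthogonal to $\sF^D$. Let
\[
  v:=\int_0^\infty\re^{-\lambda t}Q_tf_1\,dt\in\sF^D,\qquad
  z:=G_\lambda f_1-v.
\]
If $\varphi\in\sC$ is supported in $D$, then $\sE_\lambda(G_\lambda f_1,\varphi)$
and $\sE_\lambda(v,\varphi)$ both equal $(f_1,\varphi)_\fm$. If $\varphi$ is
supported in $\fR_+\setminus\{\bo\}$, both are zero. So
$\sE_\lambda(z,\varphi)=0$ whenever $\varphi\in\sC$ vanishes near $\bo$. The
same is true if merely $\varphi(\bo)=0$, because the functions
$\varphi-((-\eta)\vee\varphi\wedge\eta)$ vanish near $\bo$ and converge to
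$\varphi$ in $\sF$ as $\eta\downarrow0$. Hence $\sE_\lambda(z,\cdot)$ is a
multiple of evaluation at $\bo$, that is, $z=ah$ for a constant $a$. Pairing
with $h$ gives $a\,g(0)=\sE_\lambda(G_\lambda f_1,h)=(f_1,h)_\fm$. By
\eqref{eq:mult},
\[
  (z,f_2)_\fm=\frac{(f_1,h)_\fm(h,f_2)_\fm}{g(0)}
  =\iint g(|x|+|y|)f_1(x)f_2(y)\,\fm(dx)\fm(dy).
\]
By \eqref{eq:laplace} and Lemma~\ref{lem:q}, this says that the two sides of
\eqref{eq:goal} have the same Laplace transform in $t$. Both are continuous in
$t>0$, so they are equal. \qed
\end{proof}

\begin{proof}[of the estimates]
In cases (i) and (ii) we have $|u(x)-u(y)|=|x-y|$. Also
$w(u(y))=\tp\rho(|y|)$ on $\fR_+$ and $w(u(y))=\re^{-2\gamma|y|}/\pi$ on $D$. So
(i) and (ii) are \eqref{eq:line}, the case $y=\bo$ of (ii) following by
continuity. In case (iii), $p-q=p^Y(t,|x|+|y|,0)$, and we use \eqref{eq:line}
with $s=0$. The factor $\re^{2\gamma|y|}$ can be inserted in both bounds at the
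cost of changing the constants, because
\[
  2|\gamma||y|\le\eta\,(|x|+|y|)^2/t+\gamma^2T/\eta
\]
for every $\eta>0$. \qed
\end{proof}

\begin{proof}[that $p$ is the density from every starting point]
Define $P_tf(x)$ and $Q_tf(x)$ pointwise by the kernels $p$ and $q$. For
$f\in\sC$, the function $P_tf$ is continuous, and it vanishes at infinity by
\eqref{eq:line} and \eqref{eq:q}. By continuity, the sub-Markov and semigroup
properties hold everywhere. Moreover $P_tf(x)\to f(x)$ as $t\downarrow0$. For
$x\in\fR_+$ this holds because $P_tf(x)=P^Y_t\bar f(u(x))$ and
$P^Y_t\bar f\to\bar f$ in $\sF^Y$. For $x\in D$, the Gaussian form of $q$ gives
$Q_tf(x)\to f(x)$, while the contribution of $p-q$ tends to $0$ by (iii).

Thus $P_t$ is a Feller semigroup, and $p$ is the transition density of a Hunt
process \cite[\S III.2]{RY}. Its Dirichlet form is $(\sE,\sF)$, so it is a
version of $M$. By strong locality it has continuous paths and no killing inside
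$E$ from $\fm$-a.e.\ point \cite[\S4.5]{FOT}. The Markov property at times
$\eta\downarrow0$ extends this to every point.

Finally, take any version of $M$ with a density from every point. Let $\tau_D$
be its exit time from $D$, and let $f\in\sC$. The law of $M_\eta$ does not
charge $\fm$-null sets, so the Markov property gives
\begin{align*}
  \bE_x[f(M_{t+\eta})]&=\bE_x[P_tf(M_\eta)], && x\in E,\\
  \bE_x[f(M_{t+\eta});\,t+\eta<\tau_D]&=\bE_x[Q_tf(M_\eta);\,\eta<\tau_D],
  && x\in D.
\end{align*}
The functions $P_tf$ and $Q_tf$ are bounded and continuous. Letting
$\eta\downarrow0$ shows that $p$ and $q$ are the densities of $M$ and of the
killed process. This finishes the proof of Theorem~\ref{thm:main}. \qed
\end{proof}

\end{document}
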